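\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SSb}{\mathbb{S}}
\newcommand{\U}{{\rm U}}
\newcommand{\Z}{{\rm Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
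\newcommand{\bn}{\mathbf{n}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{{\rm id}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\di}{\partial}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\Large\bf Quantum immanants and higher Capelli identities\\
for arbitrary reductive monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the theory of $q$-immanants and higher Capelli identities from matrices to all normal
reductive monoids, and so from $\U_q(\gl_n)$ to quantum groups of every Lie type. We classify all
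covariant systems of partial derivatives on the quantized coordinate ring of such a monoid and show
that there is a minimal one, unique up to monomial factors. It satisfies Capelli identities for all
highest weights of the monoid. Their traces are central elements of $\U_q(\g)$, for which we find the
Harish-Chandra images and prove the extra vanishing property and a hook formula. We also construct
a Fourier transform for the associated Weyl algebra and derive Cayley identities.
\end{abstract}

\section{Introduction}
\label{sec:int}

Okounkov's {\em quantum immanants} \cite{O} are central elements of $\U(\gl_n)$, labelled by Young
diagrams $\mu$, with three characteristic properties. The element labelled by $\mu$ vanishes in the
polynomial representation with highest weight $\la$ unless $\mu\subset\la$. Its eigenvalue for
$\la=\mu$ is the product of the hook lengths. As a differential operator on the space of
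matrices $\Mat_n$, it is the trace of a product in which all coordinates precede all derivatives.
The last property is the {\em higher Capelli identity}; see also \cite{OO}.

Jing, Liu and Molev \cite{JLM} carried this theory over to $\U_q(\gl_n)$, following earlier work on
$q$-analogues of the Capelli identity \cite{NUW}, \cite{GPS}. Further matrix identities were found in
\cite{GSZ}, and a super version in \cite{LLZ}. Letzter, Sahi and Salmasian \cite{LSS1}, \cite{LSS2}
constructed quantum Weyl algebras for square, symmetric and skew-symmetric matrices and calculated the
spectra of their Capelli operators. All these results rest on $R$-matrices of Hecke type.
For $q=1$ there are also Capelli identities for multiplicity-free linear actions
\cite{HU}, \cite{Kn}, \cite{KoS} and counterparts for the orthogonal and symplectic Lie algebras
\cite{MN}, \cite{OO2}. They too are confined to particular families, and none of them involves,
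for instance, the type $E_8$.

We show here that the only feature of $\Mat_n$ which the three properties require is that it is a
{\em reductive monoid}. Let $G$ be a connected complex reductive group with character lattice $X$ and
Weyl group $W$. The normal affine algebraic monoids $\Mc$ with unit group $G$ correspond to the
$W$-invariant rational polyhedral cones $C\subset X\ot\RR$ with nonempty interior
\cite{Re}, \cite{V}. The quantized coordinate ring is
\[
\Oc_q(\Mc)=\bigoplus_{\la}V_\la^*\ot V_\la ,
\]
summed over the dominant weights $\la\in C$. Matrices correspond to the positive orthant. Every
semisimple Lie algebra occurs: add a one-dimensional center and take the cone over any
$W$-invariant rational polytope of full dimension.

Such a monoid is usually singular and has no given partial derivatives, so the first problem is to
find them. We define a {\em system of derivatives} as a family of $q$-differential operators which
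satisfy the relations opposite to those of the coordinates, and transform contragrediently
to the coordinates under left and right translations (Definition~\ref{def:der}).
Theorem~\ref{thm:class} classifies these systems, up to monomial factors, by $W$-invariant
collections of cocharacters with parameters. Among the systems which preserve
$\Oc_q(\Mc)$ there is a minimal one, which divides all the others. Its cocharacters are the normals
to the facets of $C$.

The minimal derivatives form matrices $\Dc_V$, the coordinates form matrices $M_V$, and we prove the
identities
\[
M_m\dots M_1\,\Dc_1\dots\Dc_m=K^{(1)}\dots K^{(m)},
\]
where the factors on the right are explicit matrices over the reflection equation subalgebra of
$\U_q(\g)$ (Theorem~\ref{thm:capelli}). Taking $q$-traces gives the {\em $q$-immanants}
$\SSb_\mu$ of the monoid. We calculate their Harish-Chandra images, prove that
\[
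\SSb_\mu(\la)=0\qquad\text{unless}\qquad \la-\mu\in C
\]
for dominant $\la,\mu\in C$, and give a product formula for $\SSb_\mu(\mu)$
(Theorem~\ref{thm:imm}). For $\Mc=\Mat_n$ we recover the $q$-immanant polynomials of \cite{JLM}, with
a short new derivation of their eigenvalues. The Weyl algebra of the monoid acts irreducibly on
$\Oc_q(\Mc)$ and has a Fourier transform exchanging coordinates and derivatives
(Theorem~\ref{thm:fourier}). All results hold whenever $q$ is not a root of unity. The construction
also works at $q=1$ (Corollary~\ref{cor:classical}).

Three differences from \cite{JLM} should be pointed out. We use the usual quantized coordinate
ring, as in \cite{NUW} and \cite{LSS1}, whereas the coordinates in \cite{JLM} satisfy the reflection
equation. The derivatives on a general monoid have order greater than one, and the classification
shows that this cannot be avoided. Finally, for a general monoid the $\SSb_\mu$ are a basis in the
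sense of Newton interpolation; we do not claim that their finite linear combinations form an algebra.

No Hecke algebra or fusion procedure is used. The guiding idea is that a derivative is a function
conjugated by a product of gamma functions of the highest weight. This idea is not ours. It is visible
in the description of differential operators on toric varieties \cite{Mu}, it underlies the program of
Braverman, Kazhdan and Ng\^o \cite{BK}, \cite{N} on Fourier transforms for reductive monoids, and it
appears in Teleman's construction of Coulomb branches \cite{T}. Hsu \cite{H} has recently studied
classical Weyl algebras of a similar kind on Braverman--Kazhdan spaces. The last step of our
classification is a version of the Ore--Sato theorem; cf.~\cite{GGR}.

\section{Notation and definitions}
\label{sec:not}

Let $X^+\subset X$ be the set of dominant weights, $\rho$ the half-sum of the positive roots and $w_0$
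the longest element of $W$. Put $\la^*=-w_0\la$. Fix a $W$-invariant positive definite form
$(\ ,\ ):X\times X\to\QQ$. We suppose that $q=e^h$ is not a root of unity and set $q^r=e^{hr}$. Then
$q^r\ne1$ for all nonzero $r\in\QQ$.

We regard the group algebra $\CC[X]$, with basis $x^\be$, as an algebra of functions on $X$ by
\[
x^\be(\la)=q^{-2(\be,\la+\rho)},
\]
and do the same for $\CC[\frac12X]$. The Weyl group acts by $w\,x^\be=x^{w\be}$. The shifts
$(\tau_\nu f)(\la)=f(\la-\nu)$ satisfy $\tau_\nu x^\be=q^{2(\be,\nu)}x^\be$ and
$w\tau_\nu=\tau_{w\nu}w$.

Let $\U=\U_q(\g)$ be the quantized enveloping algebra of $G$. It has generators $E_i,F_i$ and Cartan
generators labelled by $\be\in X$, which act on vectors of weight $\la$ by $q^{(\be,\la)}$. The
category $\Rep$ of finite-dimensional modules with weights in $X$ is a semisimple ribbon category, and
its simple objects $V_\la$, $\la\in X^+$, have the classical characters; see \cite{J}, \cite{KS}.
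We write $v_\la$ for the highest vector, $d(\la)\neq0$ for the quantum dimension of $V_\la$, and
$V(\be)$ for a weight space of $V$.

We call $\la\in X^+$ {\em deep} if it is sufficiently far from the walls of the dominant chamber,
the bound depending on the modules under consideration. For deep $\la$ the multiplicity of
$V_{\la+\be}$ in $V\ot V_\la$ is $\dim V(\be)$. Moreover, for every $v\in V(\be)$ there is a singular vector
$v_\la\ot v+\cdots$ of weight $\la+\be$ in $V_\la\ot V$, where the first factors of the omitted terms
have weights lower than $\la$. We have $d(\la-\nu)/d(\la)=r_\nu(\la)$, where
\begin{equation}\label{r}
r_\nu=\prod_{\al>0}\frac{q^{-(\al,\nu)}-q^{(\al,\nu)}x^\al}{1-x^\al},\qquad w\,r_\nu=r_{w\nu}.
\end{equation}

Let $\Rc$ be the universal $R$-matrix, normalized to act on $v_\la\ot v_\mu$ by $q^{(\la,\mu)}$. For
$V\in\Rep$ let $L_V\in\End V\ot\U$ be the image of $\Rc_{21}\Rc$. We use the following standard facts;
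see \cite{B}, \cite{BS}, \cite{D}. The entries of all $L_V$ span a subalgebra $\U^\circ$, the
{\em reflection equation subalgebra}. It is stable under the adjoint action, and
\begin{equation}\label{coideal}
\De(\U^\circ)\subset\U\ot\U^\circ .
\end{equation}
Its intersection $\Z$ with the center of $\U$ is spanned by the quantum traces $\tr_qL_V$. Taking
eigenvalues in the modules $V_\la$ identifies $\Z$ with $\CC[X]^W$, and $\Z$ separates these modules.

Denote by $\Kc(V)$ the algebra of elements of $\End V\ot\U^\circ$ which commute with $\De(\U)$. Here
and below the first factor of the coproduct is evaluated in $V$. By \eqref{coideal}, $\Kc(V)$ contains
$\De(\Z)$ as well as $1\ot\Z$. The quantum trace over $V$ maps $\Kc(V)$ to $\Z$. If $K\in\Kc(V)$ acts
on the $V_\ka$-isotypic component of $V\ot V_\la$ by a scalar $a_\ka$ for each $\ka$, then
\begin{equation}\label{trace}
(\tr_qK)(\la)=\sum_\ka\,[V\ot V_\la:V_\ka]\;a_\ka\,\frac{d(\ka)}{d(\la)},
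\end{equation}
as is seen by taking the quantum trace over $V\ot V_\la$.

Let $\Oc=\Oc_q(G)=\bigoplus_{\la\in X^+}\Oc_\la$, where $\Oc_\la$ is spanned by the matrix coefficients
of $V_\la$. We write $f_\la$ for the component of $f$ in $\Oc_\la$. The formula $(uf)(u')=f(u'u)$ makes
$\Oc$ a $\U$-module algebra. By \eqref{coideal}, the smash product $\Oc\#\U$ contains the subalgebra
\[
\Ac=\Oc\#\U^\circ
\]
of {\em $q$-differential operators} on $G$. It acts on $\Oc$, with functions acting by left
multiplication. The two translation actions of $G$ are represented on $\Ac$ by the adjoint action of
$\U$ and by the coaction
\[
\varrho:\Ac\to\Oc\ot\Ac,\qquad fu\mapsto\sum f_{(1)}\ot f_{(2)}u .
\]
The map $\varrho$ is an algebra homomorphism, and its algebra of coinvariants is $\U^\circ$.

The matrix coefficients of $V$ form a matrix $T_V=\sum e_{ij}\ot t_{ij}\in\End V\ot\Oc$, whose inverse
has entries $S(t_{ij})$. It satisfies
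\begin{equation}\label{T}
(1\ot u)\,T_V=T_V\,\De(u),\qquad \varrho(T_V)=T'_V\,T_V,\qquad T_{V\ot V'}=(T_V)_1(T_{V'})_2 .
\end{equation}
Here $u\in\U$, the prime on $T'_V$ places its entries in the first factor of $\Oc\ot\Ac$, and numerical
subscripts indicate tensor factors.

Call a subset of $X^+$ {\em dense} if, for some nonzero $f\in\CC[X]$, it contains all lattice points
$\la$ with $f(\la)\ne0$ in a family of balls of unbounded radii lying in the dominant chamber.

\begin{lem}\label{lem:dense}
Let $\Lambda\subset X^+$ be dense. An element of $\CC[\frac12X]$ vanishing on $\Lambda$ is zero. So is
an element of $\U$ annihilating all $V_\la$ with $\la\in\Lambda$, and an element of $\Ac$ annihilating
all $\Oc_\la$ with $\la\in\Lambda$.
\end{lem}

\begin{proof}
The characters $\la\mapsto q^{(\be,\la)}$ of $X$ are distinct, so any finite set of them is linearly
independent on every sufficiently large ball. This gives the first claim.

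The matrix elements of $u\in\U$ in the Verma module with highest weight $\la$ belong to
$\CC[\frac12X]$ as functions of $\la$. Each of them is a matrix element in $V_\la$ when $\la$ is deep.
Hence $u$ annihilates all Verma modules, so it annihilates $\Rep$, and $u=0$; see \cite[Sec.~5.11]{J}.

Finally, let $\sum_af_au_a$ annihilate $\Oc_\la$, with the $f_a$ linearly independent. Then
$\sum_{a,k}f_a\,t_{ik}\,t_{kj}(u_a)=0$ for the coefficients of $V_\la$. Multiplying on the right by
$S^{-1}(t_{li})$ and summing over $i$ gives $\sum_af_a\,t_{lj}(u_a)=0$. So every $u_a$ annihilates $V_\la$.
\end{proof}

From now on we fix a $W$-invariant rational polyhedral cone $C$ with nonempty interior, and put
$\Ga=C\cap X$ and $\Ga^+=C\cap X^+$. The semigroup $\Ga$ generates $X$. By averaging, the interior of
$C$ contains $W$-invariant lattice points. The subspaces
\[
\Oc_q(\Mc)=\bigoplus_{\la\in\Ga^+}\Oc_\la\qquad\text{and}\qquad
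\Oc^-=\bigoplus_{\la\in\Ga^+}\Oc_{\la^*}
\]
are subalgebras of $\Oc$, and the antipode is an anti-isomorphism between them. Let $\Rep^-$ be the
tensor category of modules with weights in $-C$. Its simple objects are the $V_\mu^*$ with
$\mu\in\Ga^+$. If $V\in\Rep^-$ and $V_\ka$ occurs in $V\ot V_\la$, then $\ka-\la$ is a weight of $V$, so
that $\la-\ka\in\Ga$.

Let $Y$ be the set of primitive cocharacters $y:X\to\ZZ$ which are nonnegative on $C$. Note that
$Y\cap(-Y)=\varnothing$. For $y\in Y$ there are a unique primitive $\omega\in X$ and a unique rational
$c>0$ with $(\omega,\nu)=c\,\pair{\nu}{y}$ for all $\nu$. Set $x_y=x^\omega$ and $q_y=q^{-2c}$, so that
\[
x_y(\la)=q_y^{\pair{\la+\rho}{y}},\qquad \tau_\nu x_y=q_y^{-\pair{\nu}{y}}x_y,\qquad
w\,x_y=x_{wy},\qquad q_{wy}=q_y .
\]
The binomials $1-ax_y$ with $(y,a)\in Y\times\CC^\times$ are irreducible and pairwise non-associate in
$\CC[X]$.

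\section{Capelli matrices and $q$-immanants}
\label{sec:imm}

A {\em datum} is a $W$-invariant finitely supported function $\bn:Y\times\CC^\times\to\ZZ$ such that
\begin{equation}\label{p}
p_\nu=\prod_{(y,a)}\ \prod_{j=0}^{\pair{\nu}{y}-1}\big(1-a\,q_y^{-j}x_y\big)^{\bn(y,a)}
\end{equation}
lies in $\CC[X]$ for all $\nu\in\Ga$. The last condition is automatic when $\bn\geqslant0$. Clearly,
\begin{equation}\label{cocycle}
p_{\nu+\nu'}=p_{\nu'}\,\tau_{\nu'}p_\nu .
\end{equation}
Let $p_\nu(t)$ be obtained from \eqref{p} by replacing each $x_y$ with $t\,x_y$. The same cancellations
occur as in $p_\nu$, so $p_\nu(t)$ is a polynomial in $t$ of degree $\sum\bn(y,a)\pair{\nu}{y}$. This
degree is a $W$-invariant linear function of $\nu$, and hence is constant on the weights of a simple module.

\begin{defin}\label{def:cap}
A {\em Capelli system} is a family of elements $K_V\in\Kc(V)$, natural in $V\in\Rep^-$ and nonzero for
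$V\ne0$, such that $K_{V_0}=1$ and
\begin{equation}\label{mult}
K_{V\ot V'}=(\id\ot\De)(K_V)\,(1\ot K_{V'}).
\end{equation}
\end{defin}

Given a datum, introduce the central elements
\[
P_r=\sum_{(y,a)}\bn(y,a)\,\frac{a^r\,x_y^{\,r}}{q_y^{-r}-1}\in\Z,\qquad r\geqslant1,
\]
and the formal series
\begin{equation}\label{K}
K^{\bn}_V(t)=\exp\sum_{r\geqslant1}\frac{t^r}{r}\,\big(1\ot P_r-\De(P_r)\big)\in\Kc(V)[[t]].
\end{equation}

\begin{prop}\label{prop:exist}
For $V\in\Rep^-$ the series \eqref{K} is a polynomial in $t$. For all $\la,\ka\in X^+$ it acts on the
$V_\ka$-isotypic component of $V\ot V_\la$ by the value of $p_{\la-\ka}(t)$ at $\la$. The elements
$K_V^{\bn}=K_V^{\bn}(1)$ form a Capelli system.
\end{prop}

\begin{proof}
Put $\nu=\la-\ka$. On the component in question $1\ot P_r-\De(P_r)$ acts by the value at $\la$ of
\[
P_r-\tau_\nu P_r=-\sum_{(y,a)}\bn(y,a)\sum_{j=0}^{\pair{\nu}{y}-1}\big(a\,q_y^{-j}x_y\big)^r .
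\]
Exponentiating gives $p_\nu(t)$. Since $-\nu$ is a weight of $V$, the degrees of these polynomials are
bounded independently of $\la$. All higher coefficients of \eqref{K} therefore annihilate every
$V\ot V_\la$, and they vanish by Lemma~\ref{lem:dense}. In the same way, \eqref{mult} follows from
\eqref{cocycle}. Naturality is clear from \eqref{K}, and $K^{\bn}_V\ne0$ for $V\neq0$ because $p_\nu\ne0$.
\end{proof}

The proposition and its proof remain valid if all $x_y$ and $q_y$ are replaced by their inverses. We
will use this {\em inverted version} in Sec.~\ref{sec:fourier}.

The cone itself provides a datum. Let $\Phi\subset Y$ be the set of primitive inward normals to the
facets of $C$. For $y\in\Phi$ let $y^-$ be the antidominant element of the orbit $Wy$, and put
\[
\ell_y(\la)=\pair{\la+\rho}{y}-\pair{\rho}{y^-},\qquad a_y=q_y^{-\pair{\rho}{y^-}},
\qquad\text{so that}\qquad q_y^{\ell_y}=a_y\,x_y .
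\]
Since $y-y^-$ is a sum of simple coroots, $\ell_y$ takes nonnegative integer values on $\Ga$. The
{\em minimal datum} $\bn_0$ is the characteristic function of the set $\{(y,a_y)\mid y\in\Phi\}$.
Write $|\nu|=\sum_{y\in\Phi}\pair{\nu}{y}$ and define the {\em $q$-immanant polynomials} by
\[
\SSb_\mu(z)=z^{|\mu|}\,\tr_qK^{\bn_0}_{V_\mu^*}(-z^{-1}),\qquad\mu\in\Ga^+ .
\]

It is convenient to rescale the system $K_V^{\bn_0}$. The character
$\nu\mapsto\prod_{y\in\Phi}(1-q_y)^{-\pair{\nu}{y}}$ is trivial on the roots, because the sum of each
$W$-orbit in $\Phi$ is $W$-invariant. Multiplying $K^{\bn_0}_{V_\mu^*}$ by its value at $\mu$, we get the
{\em minimal Capelli system}, denoted simply by $K_V$. Its eigenvalues are given by
\begin{equation}\label{b}
b_\nu=\prod_{y\in\Phi}\ \prod_{j=0}^{\pair{\nu}{y}-1}[\ell_y-j]_y,\qquad\text{where}\quad
[m]_y=\frac{1-q_y^m}{1-q_y}.
\end{equation}
The {\em $q$-immanant} is $\SSb_\mu=\tr_qK_{V_\mu^*}$. It is a nonzero multiple of $\SSb_\mu(-1)$.
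For $\la\in\Ga^+$ introduce the nonzero numbers
\[
\ga(\la)=\prod_{y\in\Phi}[\ell_y(\la)]_y!\qquad\text{and}\qquad
H(\la)=\frac{\ga(\la)}{\ga(0)\,d(\la)} .
\]
For $\Mat_n$ and $q=1$ the number $H(\la)$ is the product of the hook lengths of $\la$.

\begin{lem}\label{lem:b}
Let $\la\in\Ga^+$, $\ka\in X^+$ and $\la-\ka\in\Ga$. Then $b_{\la-\ka}(\la)$ equals $\ga(\la)/\ga(\ka)$ if
$\ka\in C$, and equals zero otherwise.
\end{lem}

\begin{proof}
The first case is immediate from \eqref{b}. If $\ka\notin C$, then $\pair{\ka}{y}<0$ for some $y\in\Phi$.
As $\ka$ is dominant, we may take $y$ to be antidominant. Then $\ell_y(\la)=\pair{\la}{y}$ lies between $0$
and $\pair{\la-\ka}{y}-1$, so one factor in \eqref{b} vanishes.
\end{proof}

\begin{thm}\label{thm:imm}
Let $\mu\in\Ga^+$.
\begin{enumerate}
\item
The coefficients of $\SSb_\mu(z)$ are central in $\U_q(\g)$, and its Harish-Chandra image is
\[
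\sum_\nu\dim V_\mu(\nu)\,\prod_{\al>0}\frac{q^{-(\al,\nu)}-q^{(\al,\nu)}x^\al}{1-x^\al}\,
\prod_{y\in\Phi}\ \prod_{j=0}^{\pair{\nu}{y}-1}\big(q_y^{\ell_y-j}+z\big).
\]
\item
For $\la\in\Ga^+$ we have
\begin{equation}\label{LR}
\SSb_\mu(\la)=\sum_{\ka\in\Ga^+}[V_\mu\ot V_\ka:V_\la]\,\frac{H(\la)}{H(\ka)} .
\end{equation}
In particular, $\SSb_\mu(\la)=0$ unless $\la-\mu\in C$. If $h$ is real and $\la-\mu\in C$, then
$\SSb_\mu(\la)>0$.
\item
Suppose that $C$ contains no line. Then $\SSb_\mu(\mu)=H(\mu)$. Every function on $\Ga^+$ has a unique
expansion $\sum_{\mu\in\Ga^+}c_\mu\,\SSb_\mu$, with only finitely many terms nonzero at each point.
\end{enumerate}
\end{thm}

\begin{proof}
Centrality holds because $\tr_q$ maps $\Kc(V)$ to $\Z$. The formula in Part~1 holds at all deep weights by
Proposition~\ref{prop:exist}, \eqref{r} and \eqref{trace}, and hence it holds identically.

Formula \eqref{LR} follows from \eqref{trace}, Lemma~\ref{lem:b} and the equality
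$[V_\mu^*\ot V_\la:V_\ka]=[V_\mu\ot V_\ka:V_\la]$. If a term is nonzero, then $\la-\mu$ is a weight of
$V_\ka$. It therefore lies in the convex hull of $W\ka$, which is contained in $C$. Conversely, let
$\la-\mu\in C$ and let $\ka$ be its dominant conjugate. Then $V_\ka$ occurs in $V_\mu^*\ot V_\la$ by the
theorem of Parthasarathy, Ranga Rao and Varadarajan \cite{PRV}. For real $h$ all values of $H$ are
positive, which completes Part~2.

If $\la=\mu$, a nonzero term requires $0$ to lie in the convex hull of $W\ka$. When $C$ contains no line,
this forces $\ka=0$. In that case the relation $\la-\mu\in C$ is a partial order on $\Ga^+$ in which every
element has finitely many predecessors. The matrix $[\SSb_\mu(\la)]$ is triangular for this order and has
nonzero diagonal entries, so Part~3 follows.
\end{proof}

\section{Higher Capelli identities on a monoid}
\label{sec:cap}

\subsection{Systems of derivatives}

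The operators $\di/\di m_{ji}$ on $\Mat_n$ commute, and under left and right translations they transform
like the entries of the inverse of the matrix $[m_{ij}]$. Both properties make sense for any monoid.

\begin{defin}\label{def:der}
A {\em system of derivatives} is an injective algebra homomorphism $\di:\Oc^-\to\Ac$ which commutes with
the adjoint action of $\U$ and with the coaction $\varrho$. It is {\em regular} if the operators $\di(f)$
preserve $\Oc_q(\Mc)$.
\end{defin}

For $V\in\Rep^-$ set
\[
M_V=T_V^{-1}\qquad\text{and}\qquad\Dc_V=\sum_{i,j}e_{ij}\ot\di(t_{ij}).
\]
When $V=V_\mu^*$, the entries of $M_V$ form a basis of $\Oc_\mu\subset\Oc_q(\Mc)$.

\begin{lem}\label{lem:corr}
The assignment $\di\mapsto(M_V\Dc_V)_V$ is a bijection from systems of derivatives to Capelli systems.
If $M_V\Dc_V$ acts on the $V_\ka$-isotypic components of $V\ot V_\la$ by scalars $k_{\la-\ka}(\la)$
independent of $V$, then
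\begin{equation}\label{action}
\di(f)\,g=\sum_\ka k_{\la-\ka}(\la)\,(fg)_\ka,\qquad f\in\Oc^-,\quad g\in\Oc_\la .
\end{equation}
\end{lem}

\begin{proof}
Linear maps $\di:\Oc^-\to\Ac$ correspond to natural families $\Dc_V\in\End V\ot\Ac$. Write
$\Dc_V=T_VN_V$. The two covariance conditions say that $\Dc_V$ satisfies the first two relations in
\eqref{T}, that is, $(1\ot u)\Dc_V=\Dc_V\De(u)$ and $\varrho(\Dc_V)=T'_V\Dc_V$. Equivalently, $N_V$
commutes with $\De(\U)$ and has coinvariant entries, which means that $N_V\in\Kc(V)$. By \eqref{T},
\[
(\Dc_V)_1(\Dc_{V'})_2=(T_V)_1(N_V)_1(T_{V'})_2(N_{V'})_2
=T_{V\ot V'}\,(\id\ot\De)(N_V)\,(1\ot N_{V'}).
\]
So $\di$ is multiplicative exactly when the $N_V$ satisfy \eqref{mult}. The kernel of a covariant map is a
sum of subspaces $\Oc_{\mu^*}$, so injectivity means that $N_V\ne0$ for $V\ne0$.

Finally, the first relation in \eqref{T} shows that the invertible operator $T_V$ on $V\ot\Oc$ maps the
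$V_\ka$-isotypic component of $V\ot\Oc_\la$ into $V\ot\Oc_\ka$. This gives \eqref{action}.
\end{proof}

We call the system of derivatives attached to the minimal Capelli system {\em minimal}. Take modules
$V^{(1)},\dots,V^{(m)}\in\Rep^-$, and let $M_k$ and $\Dc_k$ denote the matrices of coordinates and minimal
derivatives in the $k$-th factor of $V^{(1)}\ot\dots\ot V^{(m)}$. Let $K^{(k)}$ be obtained from
$K_{V^{(k)}}$ by applying the iterated coproduct to its entries, so that they become elements of
$\End V^{(k+1)}\ot\dots\ot\End V^{(m)}\ot\U^\circ$.

\begin{thm}\label{thm:capelli}
The minimal system of derivatives is regular and acts by
\begin{equation}\label{minact}
\di(f)\,g=\sum_{\ka\in\Ga^+}\frac{\ga(\la)}{\ga(\ka)}\,(fg)_\ka,\qquad g\in\Oc_\la,\quad\la\in\Ga^+ .
\end{equation}
It satisfies the identities
\begin{equation}\label{capelli}
M_m\dots M_1\,\Dc_1\dots\Dc_m=K^{(1)}\dots K^{(m)} .
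\end{equation}
If $\Ec$ is any idempotent $\U$-endomorphism of $V^{(1)}\ot\dots\ot V^{(m)}$ with image isomorphic to
$V_\mu^*$, then
\[
\tr_q\,M_m\dots M_1\,\Dc_1\dots\Dc_m\,\Ec=\SSb_\mu .
\]
\end{thm}

\begin{proof}
Formula \eqref{minact} follows from \eqref{action} and Lemma~\ref{lem:b}, and it implies regularity. For
$V=V^{(1)}\ot\dots\ot V^{(m)}$ we have $M_V=M_m\dots M_1$ and $\Dc_V=\Dc_1\dots\Dc_m$. Hence
\eqref{capelli} is the equality $M_V\Dc_V=K_V$ combined with \eqref{mult}. By naturality,
$\tr_qK_V\Ec=\tr_qK_{V_\mu^*}$.
\end{proof}

\begin{remark}
Let $\mathcal P$ be any $\U$-stable subalgebra of $\Oc$, such as the algebra of functions on a quantum
symmetric space. It is the sum of its intersections with the $\Oc_\la$. So \eqref{minact} shows that the
derivatives $\di(f)$ with $f\in\mathcal P\cap\Oc^-$ preserve $\mathcal P\cap\Oc_q(\Mc)$.
\end{remark}

\subsection{Classification of derivatives}

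We now show that the construction above involves no essential choice. The algebras $\Kc(V)$ are
noncommutative when $V$ has weight multiplicities, so it is not clear in advance that a Capelli system acts
by scalars on isotypic components.

\begin{thm}\label{thm:class}
\begin{enumerate}
\item
For every system of derivatives there are a unique datum $\bn$ and unique invertible elements
$u_\nu\in\CC[X]$, $\nu\in\Ga$, such that \eqref{action} holds with $k_\nu=u_\nu\,p_\nu$ for all
$\la\in X^+$. Every datum occurs.
\item
The system is regular if and only if $\bn(y,a_y)\geqslant1$ for all $y\in\Phi$. This holds if and only if
$b_\nu$ divides $k_\nu$ for all $\nu\in\Ga$.
\end{enumerate}
\end{thm}

\begin{proof}
Every datum occurs by Proposition~\ref{prop:exist}. For the converse, let $(N_V)$ be the Capelli system of
a given system of derivatives. We need two lemmas.

\begin{lem}\label{lem:scalar}
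Let $-\nu$ be a weight of $V\in\Rep^-$. For all $\la$ in a dense set, $N_V$ acts on the
$V_{\la-\nu}$-isotypic component of $V\ot V_\la$ by a nonzero scalar.
\end{lem}

\begin{proof}
For dominant $\eta\in-\Ga$ let $c_\eta(\la)$ be the eigenvalue of $N_{V_\eta}$ on $v_\eta\ot v_\la$. We
first show that $c_\eta$ can vanish only at the zeros of some nonzero element of $\CC[X]$.

Choose a $W$-invariant $\de\in-\Ga$ so far inside $-C$ that $\eta'=\de+\eta^*$ lies in $-C$. The module
$V_\de$ is one-dimensional, so $N_{V_\de}$ is a nonzero element of $\Z$, and its eigenvalue is $c_\de$. The
coevaluation gives an embedding $i:V_\de\to V_{\eta'}\ot V_\eta$. If
$\pi:V_\eta\ot V_\la\to V_{\eta+\la}$ is the projection, then $\psi=(1\ot\pi)(i\ot1)$ is nonzero by duality.
Composing \eqref{mult} for $V_{\eta'}\ot V_\eta$ with $1\ot\pi$ and $i\ot1$ gives
\[
c_\de(\la)\,\psi=c_\eta(\la)\,N_{V_{\eta'}}\,\psi .
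\]
Thus $c_\eta(\la)\ne0$ whenever $c_\de(\la)\ne0$.

Now fix a deep dominant $\eta\in-\Ga$. For $v\in V(-\nu)$ take a singular vector
$s=v_\eta\ot v+\cdots$ of weight $\eta-\nu$ in $V_\eta\ot V$. By naturality,
\begin{equation}\label{sing}
N_{V_\eta\ot V}\,(s\ot v_\la)=c_{\eta-\nu}(\la)\,s\ot v_\la .
\end{equation}
Suppose that $\la$ and $\la-\nu$ are dominant. Any homomorphism $\varphi:V\ot V_\la\to V_{\la-\nu}$ kills
the vectors of weights higher than $\la-\nu$. Therefore
\[
(1\ot\varphi)(s\ot v_\la)=v_\eta\ot\varphi(v\ot v_\la),
\]
and this is a multiple of $v_\eta\ot v_{\la-\nu}$. The same applies to the homomorphism $\varphi N_V$.
By \eqref{mult} we have $(1\ot\varphi)N_{V_\eta\ot V}=N_{V_\eta}(1\ot\varphi N_V)$. So applying
$1\ot\varphi$ to \eqref{sing} gives
\[
c_\eta(\la-\nu)\,\varphi N_V(v\ot v_\la)=c_{\eta-\nu}(\la)\,\varphi(v\ot v_\la).
\]
The subspace $V\ot v_\la$ generates $V\ot V_\la$ under the $F_i$. Hence a homomorphism to $V_{\la-\nu}$
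which vanishes on $V(-\nu)\ot v_\la$ has no vector of weight $\la-\nu$ in its image, and is zero. It follows
that
\[
c_\eta(\la-\nu)\,\varphi N_V=c_{\eta-\nu}(\la)\,\varphi
\]
for all $\varphi$. Both coefficients are nonzero on a dense set, which proves the lemma.
\end{proof}

\begin{lem}\label{lem:poly}
There are nonzero elements $k_\nu\in\CC[X]$, $\nu\in\Ga$, such that $N_V$ acts on the $V_\ka$-isotypic
component of $V\ot V_\la$ by $k_{\la-\ka}(\la)$ for all $V\in\Rep^-$ and $\la,\ka\in X^+$. They satisfy
\[
k_{\nu+\nu'}=k_{\nu'}\,\tau_{\nu'}k_\nu\qquad\text{and}\qquad w\,k_\nu=k_{w\nu}.
\]
\end{lem}

\begin{proof}
For a module $Q$ put $\overline Q=Q/\sum_iF_iQ$. Let $\widetilde V_\la$ be the Verma module. The tensor
product $V\ot\widetilde V_\la$ is freely generated by $V\ot v_\la$ over the subalgebra generated by the $F_i$,
so $v\mapsto v\ot v_\la$ identifies $V$ with $\overline{V\ot\widetilde V_\la}$. Thus $N_V$ induces a
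weight-preserving operator on $V$. It is calculated by using $\De(F_i)$ to move the $F_i$ from the second
tensor factor to the first. Its matrix elements therefore lie in $\CC[\frac12X]$ as functions of $\la$.

For dominant $\la$ this space maps onto $\overline{V\ot V_\la}$, which is the sum of the multiplicity spaces
of $V\ot V_\la$. The map is bijective for deep $\la$. By Lemmas~\ref{lem:dense} and \ref{lem:scalar}, the
induced operator on $V(-\nu)$ is a nonzero scalar $k_\nu\in\CC[\frac12X]$. It describes the action of $N_V$
for all dominant $\la$. Taking direct sums shows that $k_\nu$ does not depend on $V$, and the first relation
follows from \eqref{mult} at deep weights.

Now fix $V$ and let $-\nu$ run over its weights. Choose $g\in\Z$ such that the $\tau_\nu g$ are pairwise
distinct; it suffices to separate the weights $\la-\nu$ for one deep $\la$. By \eqref{trace},
\[
\sum_\nu\dim V(-\nu)\,r_\nu\,(\tau_\nu g)^j\,k_\nu=\tr_q\big(N_V\,\De(g)^j\big)\in\CC[X]^W,
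\qquad j\geqslant0 .
\]
This is a nondegenerate Vandermonde system for the $k_\nu$ over the field of fractions of $\CC[X]$. So the
$k_\nu$ lie in that field, and hence in its intersection $\CC[X]$ with $\CC[\frac12X]$. Applying $w$ to the
system and using uniqueness of the solution gives $w\,k_\nu=k_{w\nu}$.
\end{proof}

To finish Part~1 we factorize the $k_\nu$. Let $f$ be an irreducible factor of one of them. The group $X$ acts
by shifts on the irreducible elements of $\CC[X]$ taken up to units. The stabilizer $X_f$ of $f$ consists of
the weights orthogonal to all differences of exponents of $f$. So $X/X_f$ is a lattice, and its rank is the
dimension of the Newton polytope of $f$. Write $\bar\nu$ for the class of $\nu$ in this lattice, and $[\nu]$
for the corresponding element of the group ring $\ZZ[X/X_f]$.

Let $m_\nu\in\ZZ[X/X_f]$ record the multiplicities of the shifts of $f$ in $k_\nu$, and let $e_\nu\geqslant0$
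be the sum of its coefficients. By Lemma~\ref{lem:poly}, $m_{\nu+\nu'}=m_{\nu'}+[\nu']\,m_\nu$. By symmetry,
\begin{equation}\label{ore}
\big(1-[\nu]\big)\,m_{\nu'}=\big(1-[\nu']\big)\,m_\nu,\qquad\nu,\nu'\in\Ga .
\end{equation}
Modulo the square of the augmentation ideal this reads $e_{\nu'}\bar\nu=e_\nu\bar\nu'$. Choose $\nu$ with
$e_\nu>0$. Then the image of $\Ga$ in $X/X_f$ lies on a single ray. Since $\Ga$ generates $X$ and $f$ is not
a unit, the rank of $X/X_f$ is one. Thus $X_f=\ker y$ for a unique $y\in Y$. Up to a unit, $f$ is a polynomial
in $x_y$, and by irreducibility we may take $f=1-ax_y$.

Identify the group ring with $\ZZ[s^{\pm1}]$ by $[\nu]=s^{\pair{\nu}{y}}$, so that $s^j$ corresponds to the
factor $1-aq_y^{-j}x_y$. By \eqref{ore} there is a rational function $R(s)$ with
$m_\nu=(1-s^{\pair{\nu}{y}})R(s)$ for all $\nu\in\Ga$. The integers $\pair{\nu}{y}$ have greatest common
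divisor $1$, so $1-s$ lies in the ideal generated by the $1-s^{\pair{\nu}{y}}$. Hence
$(1-s)R(s)=\sum_jn_js^j$ is a Laurent polynomial with integer coefficients, and
\[
m_\nu=\big(1+s+\dots+s^{\pair{\nu}{y}-1}\big)\sum_jn_js^j .
\]
Put $\bn(y,aq_y^{-j})=n_j$, do this for every orbit of irreducible factors which occurs, and let $\bn$ vanish
elsewhere. In each of these orbits $\sum_jn_j>0$. So each of them contributes to $k_\nu$ for a fixed $\nu$ in
the interior of $C$, and $\bn$ has finite support. By construction, $k_\nu/p_\nu$ is a unit. The same
formulas show that this property determines $\bn$, and so $\bn$ is $W$-invariant by Lemma~\ref{lem:poly}.
Since $T_V$ is invertible, the $k_\nu$ are in turn determined by \eqref{action}. This proves Part~1.

For Part~2, let $y\in\Phi$. There is $\nu\in\Ga$ with $\pair{\nu}{y}=1$: take any weight with this pairing
and add a large lattice vector from the relative interior of the facet. The exponent of $1-ax_y$ in $p_\nu$
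is then $\bn(y,a)$, so $\bn(y,a)\geqslant0$ for all $a$. It follows that the inequalities
$\bn(y,a_y)\geqslant1$ are equivalent to the divisibility conditions. These imply regularity by
Lemma~\ref{lem:b} and \eqref{action}.

Conversely, let the system be regular. By $W$-invariance it is enough to consider an antidominant $y\in\Phi$.
We claim that the relative interior of its facet meets the interior of the dominant chamber. Indeed, $y$ is
not proportional to a coroot, since otherwise $-y\in Wy\subset Y$. So the relative interior contains a point
$\xi$ lying on no root hyperplane. If $w\xi$ is dominant, then
$0\leqslant\pair{w\xi}{y}\leqslant\pair{\xi}{y}=0$. Hence $\xi$ lies on the facet with normal $w^{-1}y$. This
forces $wy=y$, and $w\xi$ is the required point.

Take $\nu\in\Ga$ with $\pair{\nu}{y}=1$ and a module $V\in\Rep^-$ with the weight $-\nu$. For deep $\la$ on
the facet, $V_{\la-\nu}$ occurs in $V\ot V_\la$, while $\la-\nu\notin C$. Since $T_V$ maps this component
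injectively into $V\ot\Oc_{\la-\nu}$, regularity gives $k_\nu(\la)=0$. By the claim, such $\la$ fill
arbitrarily large balls in the lattice $\ker y$. So $p_\nu$ vanishes on this lattice. The restrictions of
elements of $\CC[X]$ to $\ker y$ form the group algebra of a torsion-free abelian group, which is a domain.
Hence one of the binomial factors of $p_\nu$ vanishes on $\ker y$. The only such binomial is $1-a_yx_y$, and
therefore $\bn(y,a_y)\geqslant1$.
\end{proof}

\subsection{The case $q=1$}

The construction has a direct counterpart for $\U(\g)$. Its center consists of the polynomials in $\la$ which
are invariant under the $\rho$-shifted action of $W$. Choose polynomials $B_r$ with $B_r(x)-B_r(x-1)=x^r$, and
use the central elements $P_r=(-1)^{r-1}\sum_{y\in\Phi}B_r(\ell_y)$ in \eqref{K}. The eigenvalues of the
series are now
\[
\prod_{y\in\Phi}\ \prod_{j=0}^{\pair{\nu}{y}-1}\big(1+t\,(\ell_y-j)\big).
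\]
So for $V=V_\mu^*$ it is again a polynomial of degree $|\mu|$. Its leading coefficient
$K_V\in\End V\ot\U(\g)$ has the eigenvalues \eqref{b} with $[m]_y$ replaced by $m$. The proofs of
Lemmas~\ref{lem:b} and \ref{lem:corr} and of Theorems~\ref{thm:imm} and \ref{thm:capelli} then apply without
change.

\begin{cor}\label{cor:classical}
For every normal reductive monoid $\Mc$, the entries of the matrices $\Dc_V=T_VK_V$ are commuting
differential operators preserving $\CC[\Mc]$, and they satisfy \eqref{capelli}. The central elements
$\SSb_\mu=\tr K_{V_\mu^*}$ of $\U(\g)$ satisfy Parts~2 and 3 of Theorem~\ref{thm:imm} with ordinary
factorials and dimensions. \qed
\end{cor}

\section{The Weyl algebra and its Fourier transform}
\label{sec:fourier}

For a datum $\bn\geqslant0$ let $\di^{\bn}$ be the system of derivatives attached to $(K_V^{\bn})$. Define
$\Wc(\bn)$ as the subalgebra of $\Ac$ generated by $\Oc_q(\Mc)$, $\di^{\bn}(\Oc^-)$ and $\U^\circ$. We call
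$\Wc=\Wc(\bn_0)$ the {\em Weyl algebra} of the monoid. The {\em dual datum} is given by
\[
\bn^\vee(y,a)=\bn\big(y,(a\,q_y)^{-1}\big).
\]
Let $\iota$ be the Hopf algebra involution of $\U$ induced by the automorphism $-w_0$ of the based root datum.
It preserves $\Rc$, and hence $\U^\circ$. We use the same letter for the induced involution of $\Oc$, which
maps $\Oc_\la$ to $\Oc_{\la^*}$ and so exchanges $\Oc_q(\Mc)$ and $\Oc^-$.

\begin{thm}\label{thm:fourier}
\begin{enumerate}
\item
The $\Wc$-module $\Oc_q(\Mc)$ is irreducible.
\item
For every datum $\bn\geqslant0$ there is an isomorphism $\Fc:\Wc(\bn)\to\Wc(\bn^\vee)$ such that, for
$u\in\U^\circ$ and simple $V\in\Rep^-$,
\[
\Fc(u)=\iota(u),\qquad\Fc(\Dc_V^{\bn})=\iota(T_V),\qquad
\Fc\big(\iota(T_V)\big)=\Dc_V^{\bn^\vee}J_V^{-1},
\]
where $J_V$ is an invertible element of $\Kc(V)$.
\item
Suppose that some $W$-invariant $\sigma\in X\ot\QQ$ satisfies $\pair{\sigma}{y}=1-2\pair{\rho}{y^-}$ for all
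$y\in\Phi$. This holds, in particular, if $W$ is transitive on the facets of $C$. Then the composition of
$\Fc$ with a rescaling of the matrices $L_V$ is an automorphism of $\Wc$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $\Z\subset\Wc$, any submodule is the sum of its intersections with the $\Oc_\la$. Suppose that it
contains a nonzero $g\in\Oc_\la$. The subspace $V_\la^*\ot g$ has a nonzero projection to the invariants of
$V_\la^*\ot\Oc_\la$. Applying $T_{V_\la^*}$, we find $f\in\Oc_{\la^*}$ with $(fg)_0\ne0$. By \eqref{minact} the
submodule contains $1$, which proves Part~1.

For Part~2, let $J_V$ be the leading coefficient of the polynomial $K_V^{\bn^\vee}(t)$. Its eigenvalues are
the products of the factors $(-a\,q_y^{-j}x_y)^{\bn^\vee(y,a)}$. The inverted version of
Proposition~\ref{prop:exist}, with each $a$ replaced by $a^{-1}$, gives an element of $\Kc(V)$ with the
reciprocal eigenvalues. So $J_V$ is invertible, and $K_V^{\bn^\vee}J_V^{-1}$ has the eigenvalues
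\begin{equation}\label{pprime}
p'_\nu=\prod_{(y,a)}\ \prod_{j=0}^{\pair{\nu}{y}-1}\big(1-a\,q_y^{j+1}x_y^{-1}\big)^{\bn(y,a)} .
\end{equation}

Choose $\la_0\in\Ga$ so far inside $C$ that $\Theta(\la)=p_{\la-\la_0}(\la)$ is nonzero for all
$\la\in\la_0+\Ga$. By \eqref{cocycle} we have $\Theta(\la)=p_\nu(\la)\,\Theta(\la-\nu)$ whenever $\nu\in\Ga$
and $\la-\nu\in\la_0+\Ga$. Regard $\Theta$ as an operator acting on $\Oc_\la$ by $\Theta(\la)$. For
$A\in\Wc(\bn)$ the operator $\iota\,\Theta A\,\Theta^{-1}\iota$ is then defined on all $\Oc_\la$ with $\la$
sufficiently far inside $-C$. We calculate it on the generators.

For $A=u\in\U^\circ$ we get $\iota(u)$. For $A=\di^{\bn}(f)$ we get multiplication by $\iota(f)$, by
\eqref{action}. For $A=\iota(f)$ with $f\in\Oc^-$ we get the operator
\[
g\mapsto\sum_\ka p_{\ka^*-\la^*}(\ka^*)\,(fg)_\ka,\qquad g\in\Oc_\la .
\]
Put $\nu=\la-\ka$, so that $\ka^*-\la^*=w_0\nu$ and $\ka^*+\rho=-w_0(\la+\rho-\nu)$. Replacing $y$ by $w_0y$ and
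$j$ by $\pair{\nu}{y}-1-j$ in \eqref{p} shows that the coefficient equals $p'_\nu(\la)$. Thus in all three cases
we obtain the elements of $\Ac$ listed in the theorem.

By Lemma~\ref{lem:dense}, a noncommutative polynomial in the generators vanishes if and only if the same
polynomial in their images vanishes. So $\Fc$ is a well-defined injective homomorphism. Its image is
$\Wc(\bn^\vee)$, because $J_V$ and its inverse have entries in $\U^\circ$.

For Part~3, let $\chi_\sigma$ be the one-dimensional representation of $\U$ of weight $\sigma$. The automorphism
$\theta=(\id\ot\chi_\sigma)\De$ of $\U$ multiplies $L_V$ by a scalar for each simple $V$. It satisfies
$\De\theta=(\id\ot\theta)\De$, and so extends to an automorphism of $\Ac$ fixing $\Oc$. On $\Z$ it is the
substitution $\la\mapsto\la+\sigma$. By \eqref{K}, it therefore replaces each pair $(y,a)$ in a datum with
$(y,a\,q_y^{\pair{\sigma}{y}})$. The condition on $\sigma$ says that this takes $\bn_0^\vee$ to $\bn_0$, so
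$\theta\Fc$ is an automorphism of $\Wc$. If $\Phi$ is a single orbit, a suitable multiple of any $W$-invariant
lattice point in the interior of $C$ serves as $\sigma$.
\end{proof}

\section{Examples and Cayley identities}
\label{sec:ex}

A $W$-invariant weight $\de\in\Ga$ defines an invertible element $t_\de\in\Oc$, the matrix coefficient of
$V_\de$. It plays the role of the determinant. By \eqref{action} and \eqref{b}, the minimal derivatives satisfy
the {\em Cayley identity}
\begin{equation}\label{cayley}
\di(t_\de^{-1})\;t_\de^{\,s}=\prod_{y\in\Phi}\ \prod_{j=0}^{\pair{\de}{y}-1}
\big[s\pair{\de}{y}+\pair{\rho}{y-y^-}-j\big]_y\;t_\de^{\,s-1},\qquad s\in\ZZ .
\end{equation}

\subsection{Matrices}

Let $G={\rm GL}_n$ with the standard form on $X=\ZZ^n$, and let $C$ be the positive orthant. The elements of
$\Phi$ are the coordinate functions, $q_y=q^{-2}$ and $\ell_i=\la_i+n-i$. For $V=(\CC^n)^*$ the matrix $L_V$
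acts on the summand of $V\ot V_\la$ obtained by lowering $\la_i$ as multiplication by $q^{-2\ell_i}$. Hence
$z\,K_V^{\bn_0}(-z^{-1})=L_V+z$, which is the linear factor used in \cite{JLM}.

Put $f_m(\ell)=\prod_{j=0}^{m-1}(q^{-2(\ell-j)}+z)$, so that $f_k(\ell)f_m(\ell-k)=f_{k+m}(\ell)$. The
determinant $\det[f_{n-j}(\ell_i)]$ is a multiple of the Vandermonde determinant in the $q^{-2\ell_i}$, which
gives
\[
r_\nu=q^{-(n-1)|\nu|}\,\frac{\det[f_{n-j}(\ell_i-\nu_i)]}{\det[f_{n-j}(\ell_i)]} .
\]
By Part~1 of Theorem~\ref{thm:imm}, the Harish-Chandra image of $q^{(n-1)|\mu|}\,\SSb_\mu(z)$ is therefore
\[
\sum_\nu\dim V_\mu(\nu)\,\frac{\det[f_{\nu_i+n-j}(\ell_i)]}{\det[f_{n-j}(\ell_i)]}
=\frac{\det[f_{\mu_j+n-j}(\ell_i)]}{\det[f_{n-j}(\ell_i)]} .
\]
The equality is obtained from the Weyl character formula by the linear substitution
$\prod_i\xi_i^{m_i}\mapsto\prod_if_{m_i}(\ell_i)$. Up to a power of $q$, the right hand side is the factorial
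Schur polynomial \cite{M} in the variables $q^{-2\ell_i}$ with parameters $(z,zq^{-2},zq^{-4},\dots)$. This is
the eigenvalue found in \cite{JLM}, evaluated at $\la^*$. So our polynomials agree with the $q$-immanant
polynomials of that paper up to the involution $\iota$ and a scalar factor.

\subsection{The symplectic monoid}

Let $\Mc$ be the closure of the group of symplectic similitudes in $\Mat_{2n}$. Its weights are the pairs
$(\la;m)\in\ZZ^n\times\ZZ$ with $\sum_i\la_i\equiv m\pmod2$, and $C$ is given by $\sum_i|\la_i|\leqslant m$. The
facets are labelled by $\varepsilon\in\{\pm1\}^n$ and form one orbit. We have
\[
\ell_\varepsilon=\frac12\Big(m+\sum_{i=1}^n\varepsilon_i\,(\la_i+n-i+1)\Big)+\frac{n(n+1)}4 .
\]
For the weights of the vector representation the product \eqref{b} has $2^{n-1}$ factors. By
Theorem~\ref{thm:class}, no regular system has fewer. For the multiplier $c=t_{(0;2)}$, identity
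\eqref{cayley} becomes
\[
\di(c^{-1})\,c^{\,s}=\prod_{I\subset\{1,\dots,n\}}\Big[s+\sum_{i\in I}i\Big]\;c^{\,s-1},
\]
where the brackets are taken with the common value of $q_y$.

\subsection{A monoid for each simple Lie algebra}

Let $G_0$ be simple and simply connected, with dual Coxeter number $h^\vee$, and let $G=G_0\times\CC^\times$.
Define $C$ by the inequalities $m+\pair{\la}{\al^\vee}\geqslant0$ for all long roots $\al$. Then $\Ga^+$ consists
of the pairs $(\la;m)$ in which $\la$ is a dominant weight of level at most $m$. The facets form one orbit, and
\[
\ell_\al=m+\pair{\la+\rho}{\al^\vee}+h^\vee-1 .
\]
So the Weyl algebra has a Fourier automorphism. The $q$-immanant $\SSb_{(\mu;k)}$ vanishes at
$(\la;m)\in\Ga^+$ unless $|\pair{\la-\mu}{\al^\vee}|\leqslant m-k$ for all long roots. Its value at $(\mu;k)$ is
\[
\frac1{d(\mu)}\prod_{\al\ \rm long}
\frac{\big[k+\pair{\mu+\rho}{\al^\vee}+h^\vee-1\big]!}{\big[\pair{\rho}{\al^\vee}+h^\vee-1\big]!} .
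\]
In type $E_8$ this hook formula is a product over the $240$ roots with $h^\vee=30$.

\begin{thebibliography}{99}
\small

\bibitem{B}
P. Baumann, {\it On the center of quantized enveloping algebras}, J. Algebra {\bf 203} (1998), 244--260.

\bibitem{BS}
P. Baumann and F. Schmitt, {\it Classification of bicovariant differential calculi on quantum groups
(a representation-theoretic approach)}, Comm. Math. Phys. {\bf 194} (1998), 71--86.

\bibitem{BK}
A. Braverman and D. Kazhdan, {\it $\gamma$-functions of representations and lifting},
Geom. Funct. Anal. (2000), Special Volume, Part I, 237--278.

\bibitem{D}
V. G. Drinfeld, {\it On almost cocommutative Hopf algebras}, Leningrad Math. J. {\bf 1} (1990), 321--342.

\bibitem{GGR}
I. M. Gelfand, M. I. Graev and V. S. Retakh, {\it General hypergeometric systems of equations and series of
hypergeometric type}, Russian Math. Surveys {\bf 47} (1992), no.~4, 1--88.

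\bibitem{GPS}
D. Gurevich, V. Petrova and P. Saponov, {\it Matrix Capelli identities related to reflection equation algebra},
arXiv:2207.02034.

\bibitem{GSZ}
D. Gurevich, P. Saponov and M. Zaitsev, {\it Wick theorem and matrix Capelli identity for quantum differential
operators on reflection equation algebras}, arXiv:2412.13373.

\bibitem{HU}
R. Howe and T. Umeda, {\it The Capelli identity, the double commutant theorem, and multiplicity-free actions},
Math. Ann. {\bf 290} (1991), 565--619.

\bibitem{H}
C.-H. Hsu, {\it Weyl algebras on Braverman--Kazhdan spaces}, arXiv:2606.01206.

\bibitem{J}
J. C. Jantzen, {\it Lectures on quantum groups}, Amer. Math. Soc., Providence, RI, 1996.

\bibitem{JLM}
N. Jing, M. Liu and A. Molev, {\it The $q$-immanants and higher quantum Capelli identities},
arXiv preprint, August 2024.

\bibitem{KS}
A. Klimyk and K. Schm\"udgen, {\it Quantum groups and their representations}, Springer, Berlin, 1997.

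\bibitem{Kn}
F. Knop, {\it Some remarks on multiplicity free spaces}, in: Representation theories and algebraic geometry,
Kluwer, Dordrecht, 1998, 301--317.

\bibitem{KoS}
B. Kostant and S. Sahi, {\it The Capelli identity, tube domains, and the generalized Laplace transform},
Adv. Math. {\bf 87} (1991), 71--92.

\bibitem{LSS1}
G. Letzter, S. Sahi and H. Salmasian, {\it Weyl algebras for quantum homogeneous spaces}, arXiv:2211.03833.

\bibitem{LSS2}
G. Letzter, S. Sahi and H. Salmasian, {\it The Capelli eigenvalue problem for quantum groups}, arXiv:2211.03838.

\bibitem{LLZ}
Z. Li, M. Liu and J. Zhang, {\it Super $q$-immanants and the center of the reflection equation algebra},
arXiv:2611.40758.

\bibitem{M}
I. G. Macdonald, {\it Schur functions: theme and variations}, S\'em. Lothar. Combin. {\bf 28} (1992), 5--39.

\bibitem{MN}
A. Molev and M. Nazarov, {\it Capelli identities for classical Lie algebras}, Math. Ann. {\bf 313} (1999),
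315--357.

\bibitem{Mu}
I. M. Musson, {\it Rings of differential operators on invariant rings of tori}, Trans. Amer. Math. Soc.
{\bf 303} (1987), 805--827.

\bibitem{N}
B. C. Ng\^o, {\it Hankel transform, Langlands functoriality and functional equation of automorphic
$L$-functions}, Jpn. J. Math. {\bf 15} (2020), 121--167.

\bibitem{NUW}
M. Noumi, T. Umeda and M. Wakayama, {\it A quantum analogue of the Capelli identity and an elementary
differential calculus on $GL_q(n)$}, Duke Math. J. {\bf 76} (1994), 567--594.

\bibitem{O}
A. Okounkov, {\it Quantum immanants and higher Capelli identities}, Transform. Groups {\bf 1} (1996), 99--126.

\bibitem{OO}
A. Okounkov and G. Olshanski, {\it Shifted Schur functions}, St. Petersburg Math. J. {\bf 9} (1998), 239--300.

\bibitem{OO2}
A. Okounkov and G. Olshanski, {\it Shifted Schur functions II. The binomial formula for characters of classical
groups and its applications}, Amer. Math. Soc. Transl. Ser. 2, {\bf 181} (1998), 245--271.

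\bibitem{PRV}
K. R. Parthasarathy, R. Ranga Rao and V. S. Varadarajan, {\it Representations of complex semi-simple Lie groups
and Lie algebras}, Ann. of Math. {\bf 85} (1967), 383--429.

\bibitem{Re}
L. E. Renner, {\it Linear algebraic monoids}, Springer, Berlin, 2005.

\bibitem{T}
C. Teleman, {\it The r\^ole of Coulomb branches in 2D gauge theory}, J. Eur. Math. Soc. {\bf 23} (2021),
3497--3520.

\bibitem{V}
E. B. Vinberg, {\it On reductive algebraic semigroups}, Amer. Math. Soc. Transl. Ser. 2, {\bf 169} (1995),
145--182.

\end{thebibliography}

\end{document}
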